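\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=90pt]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\title[Chebyshev polynomials corresponding to an arbitrary weight]{Chebyshev polynomials on the unit circle corresponding to an arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lachance, Saff and Varga, and for non-integer $s$ Bergman and Rubin, showed that the Chebyshev polynomial of the unit circle for the weight $|z-1|^s$ is obtained by differentiation from an extremal polynomial with all its zeros on the circle. We extend the correspondence between the two extremal problems to every weight, at the price of an auxiliary Blaschke product. For a product of $K$ powers $|z-a_k|^{s_k}$, a Blaschke product of degree at most $K-1$ suffices and the correspondence is still a first order differential relation. The original identity survives only for finitely many positions of the zeros of the weight, which we count. We also determine the Blaschke product asymptotically, and the Chebyshev norm up to $O(n^{-3})$, in terms of a boundary interpolation problem. Finally, we show that a monic polynomial of degree $n$ with $k$ zeros on the circle has norm at least $2^{k/n}$. This gives the best constant in an inequality of Totik and Varj\'u.
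\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk, $\T$ its boundary and $\|\cdot\|_\T$ the supremum norm on $\T$. By a weight we mean an upper semicontinuous function $w:\T\to[0,\infty)$ which is positive at infinitely many points. For each $n\geq1$, exactly one monic polynomial $P$ of degree $n$ minimises $\|wP\|_\T$, see \cite{nsz}. This is the weighted Chebyshev polynomial $T_n^w$, and the points where $|wT_n^w|=\|wT_n^w\|_\T$ are its extremal points. If $w$ is complex-valued, $T_n^w$ stands for $T_n^{|w|}$. The reciprocal of a polynomial $P$ is $P^\ast(z)=z^{\deg P}\overline{P(1/\bar z)}$.

No alternation theorem is available for $T_n^w$. A polynomial with all its zeros on $\T$, on the other hand, is a real trigonometric polynomial up to a unimodular factor. It is therefore useful to be able to trade the Chebyshev problem for one in which the zeros are confined to the circle.

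\subsection{From one prescribed zero to an arbitrary weight}

Let $w_s(z)=(z-1)^s$ with $s\geq0$, and let $\mathring T_n^{w_{s+1}}$ minimise $\|w_{s+1}Q\|_\T$ among the monic polynomials $Q$ of degree $n$ with all zeros on $\T$. The main theorem of Bergman and Rubin \cite[Theorem 1]{br} states that
\begin{equation}\label{eq:br}
\frac{d}{dz}\bigl\{w_{s+1}\mathring T_n^{w_{s+1}}\bigr\}=(n+1+s)\,w_sT_n^{w_s},\qquad
\|w_sT_n^{w_s}\|_\T=\frac12\|w_{s+1}\mathring T_n^{w_{s+1}}\|_\T.
\end{equation}
For integer $s$ this is due to Lachance, Saff and Varga \cite{lsv}, who used it to solve a problem of Hal\'asz. Both proofs depend on the weight having a single zero. Our aim is to find what takes the place of \eqref{eq:br} for other weights.

Let $q$ be a monic polynomial with all zeros in $\D$, possibly $q=1$, and let $\tau\in\T$. We put
\begin{equation}\label{eq:restricted}
\cM_n(q,\tau)=\min_Q\|wQ/q\|_\T,
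\end{equation}
where $Q$ runs over the monic polynomials of degree $n+1+\deg q$ that have all their zeros on $\T$ and satisfy $Q(0)=-\tau$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every weight $w$ and every $n\geq1$,
\begin{equation}\label{eq:main}
\|wT_n^w\|_\T=\frac12\max_{q,\tau}\cM_n(q,\tau),
\end{equation}
and there is a maximising pair with $\deg q\leq n$. For any maximising pair, problem \eqref{eq:restricted} has a unique minimiser $S$. If $D$ is the monic polynomial with a simple zero at each point where $|wS/q|$ is maximal, then
\begin{equation}\label{eq:recover}
S=zqT_n^w-\tau(qT_n^w)^\ast,\qquad 2zqT_n^w=S+D.
\end{equation}
\end{theorem}

For products of powers, the degree of $q$ is bounded independently of $n$, and $D$ is found by differentiation.

\begin{theorem}\label{thm:powers}
Let $w(z)=\prod_{k=1}^K|z-a_k|^{s_k}$, where the $a_k\in\C\setminus\{0\}$ are distinct, $s_k\in\R$, and $s_k>0$ if $a_k\in\T$. Then there is a maximising pair with $\deg q\leq K-1$, and this bound cannot be lowered. For such a pair,
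\begin{equation}\label{eq:differential}
2zqT_n^w=S\cdot\left(1+\frac1{iR}\,\frac{d}{d\theta}\log\left|\frac{wS}{q}\right|\right),\qquad z=e^{i\theta},
\end{equation}
where $R$ is a rational function of degree at most $4K-2$, real on $\T$, whose poles are simple and lie among the points $a_k$, $1/\bar a_k$ and the zeros of $qq^\ast$.

If $w(z)=|z-a|^s$ with $a,s>0$, then $(q,\tau)=(1,1)$ is maximising and
\begin{equation}\label{eq:R}
R(z)=\frac{n+1+s}{2}+\frac{cz}{(z-a)(1-az)}
\end{equation}
for a real constant $c$, which vanishes if $a=1$.
\end{theorem}

For $a=1$, formula \eqref{eq:differential} reads $(w_sS)'=(n+1+s)w_sT_n^{w_s}$. This is \eqref{eq:br} with $S=(z-1)\mathring T_n^{w_{s+1}}$. The motivation in \cite{br} came from the lemniscates $\{|z^m-1|=r\}$ with $r=1$. By symmetry, their Chebyshev polynomials of degree $nm+l$, $0<l<m$, are $(-r)^nz^lT_n^w((1-z^m)/r)$ with $w(z)=|z-1/r|^{l/m}$. Theorem \ref{thm:powers} thus covers every level $r>0$.

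\subsection{Why the auxiliary polynomial matters}

One might hope that \eqref{eq:br} holds word for word when the weight has several zeros on $\T$. We can say exactly how often it does. From now on $\zeta_1,\dots,\zeta_K$ denote distinct points of $\T$, and the attached exponents $s_k$ are positive.

\begin{theorem}\label{thm:literal}
Let $w=\prod_{k=1}^K(z-\zeta_k)^{s_k}$, $W=w\prod_{k=1}^K(z-\zeta_k)$, $n\geq\max(1,K-1)$ and $N=n+1+\sum_ks_k$. Let $\mathring T$ minimise $\|WQ\|_\T$ among the monic $Q$ of degree $n+1-K$ with all zeros on $\T$. Then
\[
\|wT_n^w\|_\T\leq\frac12\|W\mathring T\|_\T,
\]
with equality if and only if $(W\mathring T)'=NwT_n^w$. For fixed $n$, fixed exponents and $\zeta_1=1$, equality holds for exactly $n!/(n+1-K)!$ tuples $(\zeta_1,\dots,\zeta_K)$.
\end{theorem}

The case $K=1$ is again \eqref{eq:br}. To describe all positions of the zeros, we let $n\to\infty$ and consider $w=|f|$, where
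\begin{equation}\label{eq:f}
f(z)=f_0(z)\prod_{k=1}^K(1-\bar\zeta_kz)^{s_k},\qquad f_0(0)=1,
\end{equation}
and $f_0$ is analytic and zero free on $\overline\D$. Up to a constant factor, this is any positive real analytic function times $\prod|z-\zeta_k|^{s_k}$. With $f_k=f/(1-\bar\zeta_kz)^{s_k}$, put
\[
\sigma_k=1+\sum_{j=1}^Ks_j+2\Re\frac{\zeta_kf_0'(\zeta_k)}{f_0(\zeta_k)},\qquad
\eta_k^{(n)}=\zeta_k^{-n-1}\,\frac{\overline{f_k(\zeta_k)}}{f_k(\zeta_k)}.
\]

Each zero contributes a constant that depends only on its order. For $s>0$, let $\varphi$ map the first quadrant conformally onto the comb domain
\begin{equation}\label{eq:comb}
\bigl\{\omega:\Im\omega<\pi(s+1)/2\bigr\}\setminus\bigcup_{j=0}^\infty\bigl((-\infty,0]-ij\pi\bigr)
\end{equation}
so that the positive imaginary axis corresponds to the whole bounding line. This fixes $\varphi$ up to a dilation of the quadrant. We show in Lemma \ref{lem:model} that, for the right dilation,
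\[
\Re\varphi(iy)=y-\log2-\gamma(s)/y+O(y^{-3}),\qquad y\to\infty,
\]
with $\gamma(s)>0$. We write $\gamma_k=\gamma(s_k)$, and for $\eta\in\T^K$ we define
\begin{equation}\label{eq:Lambda}
\Lambda(\eta)=\min\Bigl\{\sum_{k=1}^K\gamma_k|B'(\zeta_k)|:\ B(\zeta_k)=\eta_k\text{ for all }k\Bigr\}.
\end{equation}
Here $B$ runs over the finite Blaschke products, unimodular constants included. By Lemma \ref{lem:pick} there is a unique minimiser $B_\eta$.

\begin{theorem}\label{thm:asymptotics}
Let $w=|f|$ with $f$ as in \eqref{eq:f}. Then
\begin{equation}\label{eq:asymptotics}
\log\|wT_n^w\|_\T=\frac1n\sum_{k=1}^K\gamma_k-\frac1{n^2}\Bigl(\sum_{k=1}^K\gamma_k\sigma_k+\Lambda(\eta^{(n)})\Bigr)+O(n^{-3}).
\end{equation}
If $(q_n,\tau_n)$ is any maximising pair in \eqref{eq:main}, then $\bar\tau_nq_n/q_n^\ast-B_{\eta^{(n)}}\to0$ locally uniformly in $\D$.
\end{theorem}

For $w=|w_s|$ we get $\log\|w_sT_n^{w_s}\|_\T=\gamma(s)/(n+1+s)+O(n^{-3})$, which sharpens the limit $\|w_sT_n^{w_s}\|_\T\to1$ of \cite[Theorem 2]{br}. The formula $\|w_1T_n^{w_1}\|_\T=\cos(\pi/(2n+4))^{-n-2}$ from \cite{lsv} shows that $\gamma(1)=\pi^2/8$.

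For $K\geq2$ the second coefficient in \eqref{eq:asymptotics} is almost periodic in $n$. Moreover, $q_n=1$ along a subsequence forces $\eta_1^{(n)}/\eta_2^{(n)}\to1$ along it, while this ratio is multiplied by $\zeta_2/\zeta_1$ when $n$ increases by one. Hence, for \emph{every} weight \eqref{eq:f} with at least two zeros, a non-constant $q$ is needed for at least one of any two consecutive large degrees.

\subsection{A result of Totik--Varj\'u type}

Totik and Varj\'u \cite{tv} proved that a monic polynomial of degree $n$ with $k$ zeros on $\T$ has norm at least $1+ck/n$ for an absolute constant $c>0$; see \cite{totik} for other curves. By Theorem \ref{thm:asymptotics}, simple zeros at fixed points cost about $\pi^2/(8n)$ each. Zeros that move with $n$ can be cheaper, and we determine by how much.

\begin{theorem}\label{thm:tv}
Let $\mu_{n,k}$ be the least value of $\|P\|_\T$ among the monic polynomials of degree $n$ with at least $k$ zeros on $\T$, counting multiplicity. Then
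\[
\mu_{n,k}\geq2^{k/n},
\]
and $\mu_{n,k}\to2^\alpha$ if $n\to\infty$ and $k/n\to\alpha\in[0,1]$. In particular, the best constant in the inequality of Totik and Varj\'u is $c=\log2$.
\end{theorem}

\subsection{Outline}

Section \ref{sec:exact} contains the proofs of Theorems \ref{thm:main}, \ref{thm:powers} and \ref{thm:literal}. The Erd\H os--Lax equality, which is the main tool in \cite{br,lsv}, is needed only for the last of these. Theorem \ref{thm:asymptotics} is proved in Section \ref{sec:asymptotics} and Theorem \ref{thm:tv} in Section \ref{sec:tv}. Section \ref{sec:conclusion} records what is left open.

\section{Moving the zeros to the unit circle}\label{sec:exact}

\subsection{Arbitrary weights}

Passing from a polynomial $A$ to $zA-\tau A^\ast$ is the device used in \cite{lsv,br}. We combine it with a positive quadrature formula. Formulas of this kind are well known in the theory of orthogonal polynomials on the circle; see Peherstorfer \cite{peherstorfer} for their description through an auxiliary polynomial with zeros in $\D$. Discrete measures on extremal points are also the source of the lower bounds in \cite{berw}.

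\begin{lemma}\label{lem:quadrature}
Let $A$ be monic of degree $L-1$ with all zeros in $\D$, let $\tau\in\T$, and put
\[
S=zA-\tau A^\ast,\qquad D=zA+\tau A^\ast,\qquad\Theta=\bar\tau zA/A^\ast.
\]
Then $S$ and $D$ have $L$ simple zeros on $\T$, and $|S|\leq2|A|$ on $\T$ with equality exactly at the zeros $z_1,\dots,z_L$ of $D$. With $\lambda_j=1/|\Theta'(z_j)|$ we have $\sum\lambda_j=1$ and
\begin{equation}\label{eq:quadrature}
\sum_j\lambda_j\frac{P(z_j)}{A(z_j)}=1,\qquad\sum_j\lambda_j\frac{Q(z_j)}{S(z_j)}=1
\end{equation}
for all monic $P$ of degree $L-1$ and all monic $Q$ of degree $L$ with $Q(0)=-\tau$. If $g=p/A^\ast$ with $\deg p<L$, then
\begin{equation}\label{eq:cauchy}
\frac{g(z)}{1+\Theta(z)}=\sum_j\frac{\lambda_jg(z_j)}{1-\bar z_jz}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Theta$ is a Blaschke product of degree $L$, while $S=\tau A^\ast(\Theta-1)$ and $D=\tau A^\ast(\Theta+1)$. This gives the first assertions. Since $z\Theta'/\Theta=|\Theta'|$ on $\T$ and $\tau A^\ast(z_j)=-z_jA(z_j)$, we have $D'(z_j)=A(z_j)/\lambda_j$. Therefore
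\[
\frac{p(z)}{D(z)}=\sum_j\frac{\lambda_jp(z_j)}{A(z_j)(z-z_j)},\qquad\deg p<L,
\]
which is \eqref{eq:cauchy}. Taking $p=P$ and $z\to\infty$ gives the first formula in \eqref{eq:quadrature}, and $P=A$ gives $\sum\lambda_j=1$. For the second formula, take $p=Q-D$ and $z=0$, and use $S(z_j)=2z_jA(z_j)$.
\end{proof}

We also need the criterion of Rivlin and Shapiro \cite{rs}. Its weighted form is \cite[Theorem 8]{nsz}; positive factors have been absorbed into the coefficients.

\begin{theorem*}[Rivlin--Shapiro]
There are $m\leq2n+1$ extremal points $z_j$ of $T_n^w$ and numbers $c_j>0$ with sum $1$ such that $\sum_jc_jp(z_j)/T_n^w(z_j)=0$ for every polynomial $p$ of degree less than $n$.
\end{theorem*}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $T=T_n^w$, take $z_j$ and $c_j$ as above, and put $C(z)=\sum c_j/(1-\bar z_jz)$. We have $\Re C>1/2$ in $\D$, and $\Re C=1/2$ on $\T$ away from the poles. Thus $\Theta=1/C-1$ is a Blaschke product of degree $m$ which equals $-1$ exactly at the $z_j$. If $b$ is a zero of $T$ of multiplicity $\nu$, the choices $p=T/(z-b)^l$ give $\sum c_j(z_j-b)^{-l}=0$ for $1\leq l\leq\nu$. Since
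\[
1-C(z)=-z\sum_j\frac{c_j}{z_j-z},
\]
it follows that $\Theta$ vanishes at the zeros of $zT$, with multiplicity. So the zeros of $T$ lie in $\D$, and $\Theta=\bar\tau zqT/(qT)^\ast$ for a pair $(q,\tau)$ with $0\leq\deg q=m-n-1\leq n$.

Now let $(q,\tau)$ be an arbitrary pair and apply Lemma \ref{lem:quadrature} with $A=qT$. We call the zeros of $D$ the \emph{nodes} of the pair. We have just found a pair all of whose nodes are extremal points of $T$. The polynomial $S$ competes in \eqref{eq:restricted} and $|wS/q|\leq2|wT|$, so $\cM_n(q,\tau)\leq2\|wT\|_\T$. We claim that
\begin{equation}\label{eq:criterion}
\cM_n(q,\tau)=2\|wT\|_\T\iff\text{every node is an extremal point of }T.
\end{equation}

Suppose that every node is extremal. Then $|wS/q|$ has maximum $2\|wT\|_\T$, attained exactly at the nodes. A competitor $Q$ with $\|wQ/q\|_\T\leq2\|wT\|_\T$ satisfies $|Q/S|\leq1$ at the nodes, so \eqref{eq:quadrature} forces $Q=S$ there. As $\deg(Q-S)<L$, we get $Q=S$. This proves one implication, together with uniqueness and \eqref{eq:recover}.

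Suppose instead that the node $z_L$ is not extremal. We may assume $\|wS/q\|_\T=2\|wT\|_\T$, and then this maximum can only be attained at $z_1,\dots,z_{L-1}$. Let $p$ be the unique element of the span of $z,\dots,z^{L-1}$ that agrees with $S$ at these points. On $\T$ we have $S=-\tau z^L\overline S$, and by uniqueness $p$ has the same symmetry. Hence, for small $\epsilon>0$, the simple zeros of $S-\epsilon p$ remain on $\T$, so that $S-\epsilon p$ is a competitor. In an open neighbourhood of $z_1,\dots,z_{L-1}$ we have $|S-\epsilon p|\leq(1-\epsilon/2)|S|$. Off this neighbourhood, the supremum of $|wS/q|$ is below $2\|wT\|_\T$ by semicontinuity. So $\cM_n(q,\tau)<2\|wT\|_\T$, which proves \eqref{eq:criterion} and the theorem.
\end{proof}

\subsection{Products of powers}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
For $z=e^{i\theta}$,
\begin{equation}\label{eq:logder}
\frac d{d\theta}\log|z-a|=\frac i2\Bigl(\frac z{z-a}-\frac1{1-\bar az}\Bigr).
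\end{equation}
This rational function vanishes if $a=0$. Otherwise it has simple poles at $a$ and $1/\bar a$, so its degree is $1$ if $a\in\T$ and $2$ if not.

Write $T=T_n^w$ and let $K_0$ of the $a_k$ lie on $\T$. If $|wT|$ is constant, every pair is maximising by \eqref{eq:criterion}. If not, $\frac d{d\theta}\log|wT|$ is a non-zero rational function of degree at most $2n+2K-K_0$. Suppose that $T$ has $m$ extremal points. They are critical points, and between two consecutive ones lies a zero of $w$ or another critical point. Hence $2m-K_0\leq2n+2K-K_0$, that is, $m\leq n+K$. By \eqref{eq:criterion}, a maximising pair has $n+1+\deg q\leq m$, so $\deg q\leq K-1$.

The rational function $g=\frac d{d\theta}\log|wS/q|$ is not identically zero. It has only simple poles, is finite at $\infty$, and vanishes at the zeros of $D$. Therefore $R=-igS/D$ is finite at $\infty$ and has at most the poles listed in the theorem, which number at most $2K+2(K-1)$. It is real on $\T$ because $S/D=(\Theta-1)/(\Theta+1)$ is imaginary there. Inserting $D=gS/(iR)$ in \eqref{eq:recover} gives \eqref{eq:differential}.

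Next let $w=|z-a|^s$ with $a,s>0$. Since $|z-a|=a|z-1/a|$ on $\T$, we may assume $a\leq1$. Then $\frac d{d\theta}\log|wT|$ has a pole at $a$, so $T$ has exactly $n+1$ extremal points and there is exactly one maximising pair $(1,\tau)$. The extremal points are symmetric about $\R$, whence $\tau=D(0)=\pm1$. As $T$ depends continuously on $a$, \eqref{eq:criterion} shows that each sign occurs on a closed subset of $(0,1]$. Thus $\tau$ does not depend on $a$. For $a=1$ the point $1$ is not extremal, so $D(1)=(1+\tau)T(1)\neq0$ and $\tau=1$. By \eqref{eq:logder}, $R(0)=R(\infty)=(n+1+s)/2$, which gives \eqref{eq:R}. If $a=1$, the zero of $S$ at $1$ cancels the pole of $g$, and $R$ is constant.

Finally, let $w=|z^K-1|^s$ with $s>0$, and let $n=lK$. By symmetry $T(z)=T_l^{w_s}(z^K)$, so the extremal points of $T$ are the nodes of $(z^{K-1},1)$. Any maximising pair therefore satisfies $\bar\tau q=z^{K-1}q^\ast$ at its $n+1+\deg q$ nodes. This number exceeds $K-1+\deg q$, so the identity holds everywhere and $q=z^{K-1}$.
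\end{proof}

\subsection{When the original identity survives}

The next observation will be used twice.

\begin{lemma}\label{lem:hopf}
Let $U$ be real-valued and analytic near $x_0\in\R$, and let $\nu>0$. Suppose that $A(x)=e^{i\nu x}(U'-i\nu U)$ extends to a non-constant analytic function in the upper half-plane with $|A|\leq|A(x_0)|$. Then $U'(x_0)=0$ and $U''(x_0)+\nu^2U(x_0)\neq0$.
\end{lemma}

\begin{proof}
At $x_0$ the tangential derivative of $|A|$ vanishes, and by Hopf's lemma the normal derivative does not. So $A'(x_0)=i\lambda A(x_0)$ with $\lambda$ real and non-zero. This says that $U''+\nu^2U=i\lambda U'+\lambda\nu U\neq0$ at $x_0$, and the left-hand side is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:literal}]
Let $Q$ be any competitor and put $F=WQ$. Then $F'=NwP$ with $P$ monic of degree $n$. On $\T$ we have $\Re(zF'/F)=N/2$, so $|zF'-NF|=|F'|\geq N|F|/2$. Let $|F'|$ be maximal on $\T$ at $e^{ix_0}$. This point is none of the $\zeta_k$, and near $x_0$ a constant multiple $U$ of $e^{-iNx/2}F(e^{ix})$ is real. We apply Lemma \ref{lem:hopf} with $\nu=N/2$. Here $A$ is a multiple of $zF'-NF$, which is analytic in $\D$ and vanishes at $\zeta_1$ but not at $0$. We get $U'(x_0)=0$, that is, $|F'|=N|F|/2$ at $e^{ix_0}$. Consequently
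\[
\|wP\|_\T=\tfrac12\|F\|_\T,
\]
and $|wP|$ and $|F|$ are maximal at the same points. (This is a case of the Erd\H os--Lax equality \cite[Theorem 4]{br}.) The inequality of the theorem and its case of equality now follow from the uniqueness of $T_n^w$.

Call $F$ \emph{balanced} if $|F|$ is maximal at $n+1$ points of $\T$. We claim that this is equivalent to $P=T_n^w$. One direction holds because $T_n^w$ has at least $n+1$ extremal points. Conversely, let $F$ be balanced. As $\log|F(e^{ix})|$ is strictly concave between zeros, $S=Q\prod(z-\zeta_k)$ has $n+1$ simple zeros. The function $zP/S=zF'/(NF)$ has a pole at each of them and real part at least $1/2$ outside $\D$, so the zeros of $P$ lie in $\D$. The identity $\Re(zP/S)=1/2$ on $\T$ means that $S=zP-\tau P^\ast$ with $\tau=-S(0)$. At the maxima of $|F|$ we have $S=2zP$, so these are the points $z_j$ of Lemma \ref{lem:quadrature} for $A=P$. By \eqref{eq:quadrature},
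\[
1=\sum_j\lambda_jT_n^w(z_j)/P(z_j)\leq\|wT_n^w\|_\T/\|wP\|_\T,
\]
and hence $P=T_n^w$.

It follows that the tuples giving equality correspond one-to-one to the balanced functions $F$. Write
\[
\log|F(e^{ix})|=\sum_{l=0}^nm_l\log\Bigl|2\sin\frac{x-y_l}2\Bigr|,\qquad0=y_0<\dots<y_n<y_{n+1}=2\pi,
\]
where $m_l=s_k+1$ if $e^{iy_l}=\zeta_k$, and $m_l=1$ otherwise. There are $n!/(n+1-K)!$ ways to choose the indices $l$ at which $\zeta_2,\dots,\zeta_K$ sit. It remains to see that each choice admits exactly one balanced $F$. This belongs to the theory of sums of translates of Farkas, Nagy and R\'ev\'esz \cite{fnr}, but a direct argument is short.

Let $M_j$ be the maximum of $\log|F(e^{ix})|$ on $(y_j,y_{j+1})$, attained at $x_j$. It is a smooth function of $y$ and tends to $-\infty$ as $y_{j+1}-y_j\to0$. So $\min_jM_j$ attains a maximum. At that point some convex combination of the gradients of the smallest $M_j$ vanishes. By rotation invariance we may include the variable $y_0$, and obtain
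\begin{equation}\label{eq:multipliers}
\sum_jc_j\cot\frac{x_j-y_l}2=0,\qquad l=0,\dots,n.
\end{equation}
The function $y\mapsto\sum c_j\cot((x_j-y)/2)$ is strictly increasing between its poles, so it has a pole between any two zeros. Thus all $c_j$ are positive, all $M_j$ are equal, and $F$ is balanced.

For any balanced $F$ we have $\Theta(e^{iy_l})=1$. The imaginary part of \eqref{eq:cauchy} with $g=1$ then gives \eqref{eq:multipliers} with $c_j=\lambda_j$. Hence $(x,y)$ is a critical point of
\[
H(x,y)=\sum_{j,l}\lambda_jm_l\log\Bigl|2\sin\frac{x_j-y_l}2\Bigr|,
\]
which is strictly concave on the convex set $0=y_0<x_0<\dots<y_n<x_n<2\pi$. A second balanced function $\tilde F$ with the same choice of indices would satisfy $\log\|\tilde F\|_\T=H(\tilde x,\tilde y)<H(x,y)=\log\|F\|_\T$. Exchanging the roles of $F$ and $\tilde F$ gives a contradiction.
\end{proof}

\section{Asymptotics for weights with several zeros}\label{sec:asymptotics}

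We prove Theorem \ref{thm:asymptotics} by constructing a nearly extremal polynomial from a model near each $\zeta_k$ and an explicit formula elsewhere. This division of labour is borrowed from the Riemann--Hilbert analysis of orthogonal polynomials, see \cite{mms} for the same class of weights. For comb maps and their role in Chebyshev problems we refer to \cite{be,ey}.

\subsection{The model near a zero}

\begin{lemma}\label{lem:model}
Let $s>0$, let $\varphi$ be the suitably dilated map onto \eqref{eq:comb}, and put $u=e^\varphi$. Then $u(x)/x^{s+1}$ extends to an even entire function, real on $\R$. On $[0,\infty)$ we have $u=\sin\vartheta$, where $\vartheta$ is continuous, $\vartheta(0)=0$, and $\vartheta$ is analytic on $(0,\infty)$ with
\begin{equation}\label{eq:slow}
1-\vartheta'(x)^2\geq c(1+x)^{-2}
\end{equation}
for some $c>0$. The function $\vartheta$ extends to all large $x$ with $\Re x\geq0$, where
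\begin{equation}\label{eq:theta}
\vartheta=x-\frac{\pi s}2+\frac\gamma x+O(|x|^{-3}),\quad\vartheta'=1-\frac\gamma{x^2}+O(|x|^{-4}),\quad\vartheta''=O(|x|^{-3}),
\end{equation}
with $\gamma=\gamma(s)>0$.
\end{lemma}

\begin{proof}
As $x$ runs through $(0,\infty)$, $\varphi(x)$ traverses both sides of each slit in turn. So $u$ is real and continuous there, extends analytically by reflection, and moves monotonically from $0$ to $1$, then to $-1$, back to $1$, and so on. The turning points correspond to the tips of the slits and are non-degenerate. Hence $u=\sin\vartheta$ with $\vartheta$ increasing and analytic on $(0,\infty)$.

The function $u/x^{s+1}$ is real on both axes and so extends to an even analytic function on $\C\setminus\{0\}$. The function $e^{\varphi/(s+1)}$ maps the corner of the quadrant at $0$ conformally onto such a corner. By reflection it is analytic with a simple zero at $0$. So $u/x^{s+1}$ is entire.

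The map $\ell(\vartheta)=\log\sin\vartheta=i\pi/2-i\vartheta-\log2+\log(1-e^{2i\vartheta})$ takes the upper half-plane conformally onto the plane slit along $(-\infty,0]+ij\pi$, $j\in\Z$. For large $x$ in the quadrant, $\varphi(x)$ lies in this domain, and $\ell^{-1}\circ\varphi$ is a conformal extension of $\vartheta$. Near infinity its image is bounded by the real axis and by the curve
\[
\Re\vartheta+\pi s/2=\arg(1-e^{2i\vartheta}).
\]
This curve approaches a vertical line exponentially fast, together with all derivatives. Therefore $x^{-2}\mapsto(\vartheta+\pi s/2)^{-2}$ maps a half-disk conformally onto a domain whose boundary is a $C^\infty$ arc near $0$. By the Kellogg--Warschawski theorem \cite[Section 3.3]{pommerenke}, this map is $C^\infty$ up to the boundary near $0$, with non-zero derivative. It preserves the positive axis, so its Taylor coefficients are real and the first is positive. After a dilation and a reflection in $\R$ we obtain \eqref{eq:theta} with $\gamma\in\R$.

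Continue $u$ to the upper half-plane and put $A=e^{ix}(u'-iu)$. This function is continuous up to $\R$, vanishes at $0$, and satisfies $|A(-\bar x)|=|A(x)|$. By \eqref{eq:theta},
\[
e^{-i\pi s/2}A(x)=1-i\gamma/x+O(|x|^{-2})
\]
in the first quadrant. Also $|A|=1$ at the turning points of $u$. Hence $|A|$ attains its supremum at some point of $(0,\infty)$. By Lemma \ref{lem:hopf}, $u'=0$ and $u''+u\neq0$ at every such point. So $|A|\leq1$, and on $(0,\infty)$ equality holds exactly at the turning points.

Now $1-|A|^2=(1-\vartheta'^2)\cos^2\vartheta$ on $(0,\infty)$, while $u''+u=(1-\vartheta'^2)u$ at the turning points. It follows that $\vartheta'^2<1$ on $(0,\infty)$. The function $1-\Re(e^{-i\pi s/2}A)$ is positive and harmonic, so by Harnack's inequality its value at $iy$ is at least $c/y$ for $y\geq1$. Thus $\gamma>0$. Together with $\vartheta'(0+)=0$ and \eqref{eq:theta}, this gives \eqref{eq:slow}.
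\end{proof}

From now on, $u$ and $\vartheta$ are extended from the right half-plane to the left one as \emph{odd} functions, with two determinations on the imaginary axis. We also need the function
\[
v=\frac{u''+u}s-\frac{u'}x=\frac{1-\vartheta'^2}s\sin\vartheta+\Bigl(\frac{\vartheta''}s-\frac{\vartheta'}x\Bigr)\cos\vartheta.
\]
The terms of order $x^{s-1}$ cancel, so on $\R$ each of $u$, $u'$ and $v$ is $|x|^s$ times an entire function. For large $|x|$,
\begin{equation}\label{eq:uv}
\begin{aligned}
u'&=(1-\gamma x^{-2})\cos\vartheta+O(|x|^{-4}e^{|\Im x|}),\\
v&=-x^{-1}\cos\vartheta+O(|x|^{-2}e^{|\Im x|}).
\end{aligned}
\end{equation}
For real $x$ put $\omega=1/(1+|x|)$ and $X=\omega|\cos\vartheta|$. By Lemma \ref{lem:model},
\begin{equation}\label{eq:real}
1-u^2-u'^2\geq cX^2,\quad|u'|\leq X/\omega,\quad|v|\leq C(X+\omega^2),\quad uv\geq c\omega^2-CX.
\end{equation}
Away from $0$, the last two estimates are read off from the second formula for $v$. Near $0$ they hold because $v$ is bounded and $X$ is bounded below.

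\subsection{The interpolation problem}

For $\eta\in\T^K$, let $\Pi$ be the Hermitian matrix with zero diagonal and entries $\Pi_{jk}=(1-\eta_j\bar\eta_k)/(1-\zeta_j\bar\zeta_k)$ for $j\neq k$. We use the following case of the boundary Nevanlinna--Pick theorem, see also \cite[Section 3]{aly}.

\begin{theorem*}[Sarason \cite{sarason}]
If $\Delta$ is a real diagonal matrix and $\Pi+\Delta$ is positive semidefinite and singular, then there is a finite Blaschke product $B$ with $B(\zeta_k)=\eta_k$ and $|B'(\zeta_k)|\leq\Delta_{kk}$ for all $k$.
\end{theorem*}

\begin{lemma}\label{lem:pick}
Problem \eqref{eq:Lambda} has a unique minimiser $B_\eta$, of degree at most $K-1$, and $\Lambda$ is Lipschitz continuous. In a disk about $\zeta_k$ that is independent of $\eta$, we have $|B_\eta/\eta_k-1|\leq1/2$, and $B_\eta$ depends continuously on $\eta$ in the uniform norm. There is a positive semidefinite matrix $G$ with $G_{kk}=\gamma_k$ such that
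\begin{equation}\label{eq:h}
h(z):=\sum_{j,k}\frac{G_{jk}\,z}{(1-\bar\zeta_jz)(z-\zeta_k)}=zB_\eta(z)\sum_{j,k}\frac{G_{jk}\,\bar\eta_j}{(1-\bar\zeta_jz)(z-\zeta_k)}.
\end{equation}
The function $h$ is non-negative on $\T$.
\end{lemma}

\begin{proof}
Consider the dual semidefinite programs
\[
\min\Bigl\{\sum\gamma_k\Delta_{kk}:\Pi+\Delta\geq0\Bigr\},\qquad\max\bigl\{-\tr(\Pi G):G\geq0,\ G_{kk}=\gamma_k\bigr\},
\]
where $\Delta$ is diagonal. Both are strictly feasible, so their values are attained and equal \cite{vb}. Any optimal $\Delta$ and $G$ satisfy $\tr((\Pi+\Delta)G)=0$, and hence $(\Pi+\Delta)G=0$.

If $B$ competes in \eqref{eq:Lambda}, then $\Pi+\operatorname{diag}|B'(\zeta_k)|$ is the Gram matrix in $H^2$ of the kernels $(1-\bar\eta_jB)/(1-\bar\zeta_jz)$, and so is positive semidefinite. Conversely, Sarason's theorem applies to an optimal $\Delta$. So the minimum in \eqref{eq:Lambda} is attained and equals the common value of the programs. The second program shows that $\Lambda$ is Lipschitz.

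Let $B$ be any minimiser and let $G$ be optimal. Each column of $G$ lies in the kernel of the Gram matrix, that is,
\begin{equation}\label{eq:barycentric}
\sum_j\frac{G_{jk}}{1-\bar\zeta_jz}=B(z)\sum_j\frac{G_{jk}\bar\eta_j}{1-\bar\zeta_jz},\qquad k=1,\dots,K.
\end{equation}
This gives uniqueness, the bound on the degree, and \eqref{eq:h}. Since $|G_{jk}|^2\leq\gamma_j\gamma_k$, it also shows that $B=(\gamma_k+O(z-\zeta_k))/(\gamma_k\bar\eta_k+O(z-\zeta_k))$ uniformly in $\eta$. Limits of optimal matrices $G$ are optimal, so continuity follows from \eqref{eq:barycentric} too. Finally, $h\geq0$ on $\T$ because $z/(z-\zeta_k)$ is the conjugate of $1/(1-\bar\zeta_kz)$ there.
\end{proof}

\subsection{A nearly extremal polynomial}

\begin{proof}[Proof of Theorem \ref{thm:asymptotics}]
We write $z=e^{i\theta}$, also for complex $\theta$, and $\zeta_k=e^{i\theta_k}$. Near $\theta_k$ we put $t=\theta-\theta_k$, and $u,v,\vartheta$ refer to the exponent $s_k$. Throughout, $n$ is large.

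\smallskip\noindent\textbf{The phases.}
Let $B=B_\eta$, with $\eta$ to be chosen. Let $\beta$ be a continuous real function on $\R$ with $e^{2i\beta}=z^{1-n}B$, and put $\Phi=n\theta+\beta+\arg f$. For small $\pm t>0$ we have $\arg(1-e^{it})=(t\mp\pi)/2$, and hence
\[
\Phi=\Phi_k\mp\pi s_k/2,\qquad\Phi_k=n\theta+\beta+\arg f_k+s_kt/2.
\]
By Lemma \ref{lem:pick}, $\beta$ and $\Phi_k$ are analytic in a disk $|t|\leq r_0$ independent of $n$ and $\eta$. In this disk $\phi_k:=\Phi_k-\Phi_k(\theta_k)=nt/2+O(|t|)$. Moreover,
\[
2\Phi_k'(\theta_k)=n+\sigma_k+|B'(\zeta_k)|,\qquad e^{2i\Phi_k(\theta_k)}=\eta_k/\eta_k^{(n)}.
\]
Define
\[
\alpha_k=\frac{\gamma_k}{n+\sigma_k+|B'(\zeta_k)|},\qquad\chi=\sum_k\alpha_k\cot\frac{\theta-\theta_k}2=i\sum_k\alpha_k\frac{z+\zeta_k}{z-\zeta_k},
\]
and $\Psi=\Phi+\chi$. In $\delta_k=\chi-\gamma_k/\phi_k$ the poles at $\theta_k$ cancel. So $\delta_k$ is analytic in the disk, and $\delta_k=O(1/n)$ by the maximum principle.

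Take $\eta_k=\eta_k^{(n)}e^{-2i\epsilon_k}$ with $\epsilon\in[-1,1]^K$. By Lemma \ref{lem:pick}, the map $\epsilon\mapsto(\delta_k(\theta_k))_k$ takes this cube continuously into itself. We let $\epsilon$ be a fixed point, which exists by Brouwer's theorem. Then $\eta=\eta^{(n)}+O(1/n)$, and $\Phi_k(\theta_k)+\delta_k(\theta_k)=l_k\pi$ with $l_k\in\Z$. The local variable
\[
\xi=\phi_k+\delta_k-\delta_k(\theta_k)=\frac{nt}2\bigl(1+O(1/n)\bigr)
\]
is real for real $t$. Fix a small $r>0$. For $r\leq|t|\leq r_0$ we have $1/\xi-1/\phi_k=O(n^{-3})$, so \eqref{eq:theta} gives
\begin{equation}\label{eq:phase}
l_k\pi+\vartheta(\xi)=\Psi+O(n^{-3}).
\end{equation}
Here and below, at a point where $\pm\Re\xi\geq0$, functions such as $\Psi$ and $w$ are continued analytically from the interval $\pm t>0$ into the sector $|\arg(\pm t)|<2\pi/3$.

\smallskip\noindent\textbf{The pieces.}
Put $\varrho=4h/n^2$ with $h$ from \eqref{eq:h}. Near $\theta_k$ we have $h=\gamma_k/t^2+g/t$, where $g$ is analytic, uniformly bounded, and real for real $t$. The function $\varepsilon=4g\xi/(n^2t)$ is analytic with $|\varepsilon|\leq C/n$, where $C$ does not depend on $r$. For $r\leq|t|\leq r_0$,
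\begin{equation}\label{eq:amplitude}
\varrho=\gamma_k/\xi^2+\varepsilon/\xi+O(n^{-3}).
\end{equation}
With a constant $M\geq0$ to be chosen, let
\begin{align*}
E_\ast&=(1-\varrho)\cos\Psi+i\sin\Psi,\\
E_k&=(-1)^{l_k}\bigl[u'(\xi)+iu(\xi)+(\varepsilon-iMn^{-2})v(\xi)\bigr].
\end{align*}
By \eqref{eq:uv}, \eqref{eq:phase} and \eqref{eq:amplitude},
\begin{equation}\label{eq:match}
E_k-E_\ast=O\bigl(n^{-3}e^{n|\Im t|/2}\bigr),\qquad r\leq|t|\leq r_0.
\end{equation}

Cover the $z$-plane by $V_0=\{|z|<e^{-r}\}$, $V_\infty=\{|z|>e^r\}$ and
\begin{align*}
V_k&=\{|\Im\theta|<2r,\ |\Re\theta-\theta_k|<2r\},\qquad k=1,\dots,K,\\
V_\ast&=\{|\Im\theta|<2r,\ |\Re\theta-\theta_k|>r\text{ for all }k\},
\end{align*}
with distances taken modulo $2\pi$. On these sets we use the functions
\[
p_0=-\frac{\varrho\,e^{-i\chi}}{2zBf},\qquad p_\infty=\frac{(1-\varrho/2)z^ne^{i\chi}}{\overline{f(1/\bar z)}},\qquad p_k=\frac{E_ke^{-i\beta}}w,\qquad p_\ast=p_0+p_\infty.
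\]
By \eqref{eq:h}, $p_0$ is analytic and uniformly bounded on $V_0\cup V_\ast$. The same holds for $p_\infty/z^n$ on $V_\infty\cup V_\ast$, and its value at $\infty$ is
\[
\kappa=\exp\Bigl(-\sum_k\alpha_k\Bigr).
\]
The function $p_k$ is analytic on $V_k$, because for real $t$ both $E_k$ and $w$ equal $|t|^{s_k}$ times an analytic function, zero free in the case of $w$.

Writing $E_\ast=(1-\varrho/2)e^{i\Psi}-(\varrho/2)e^{-i\Psi}$, one checks that $p_\ast=E_\ast e^{-i\beta}/w$ on $\T$. On $V_k$ we have $|e^{-i\beta}|\leq C|z|^{n/2}$. On the overlaps, $p_\infty$ is exponentially small where $|z|<e^{-r}$, and $p_0/z^n$ is exponentially small where $|z|>e^r$. Hence \eqref{eq:match} shows that any two of our functions differ by $O(n^{-3}\max(1,|z|^n))$ where their sets overlap.

\smallskip\noindent\textbf{Gluing.}
Let $\{\psi_\iota\}$ be a fixed smooth partition of unity subordinate to the cover, and put $\tilde p=\sum\psi_\iota p_\iota$. Then $\bar\partial\tilde p$ is supported in a fixed annulus and is $O(n^{-3}\max(1,|z|^n))$. Let $\mathcal C$ be the solid Cauchy transform, so that $\bar\partial\mathcal C$ is the identity. The function
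\[
P=\tilde p-\mathcal C\bigl[\mathbf 1_\D\,\bar\partial\tilde p\bigr]-z^n\,\mathcal C\bigl[\mathbf 1_{\C\setminus\D}\,z^{-n}\bar\partial\tilde p\bigr]
\]
is entire. Both transforms are $O(n^{-3})$ uniformly and vanish at $\infty$. So $P$ is a polynomial of degree $n$ with leading coefficient $\kappa$, and
\begin{equation}\label{eq:P}
wPe^{i\beta}=E_\iota+O(n^{-3})\quad\text{on }\T\cap V_\iota,\qquad\iota\in\{\ast,1,\dots,K\}.
\end{equation}

\smallskip\noindent\textbf{The upper bound.}
On $\T\cap V_\ast$ we have $0\leq\varrho\leq1$, so
\begin{equation}\label{eq:gap}
1-|E_\ast|^2\geq\varrho\cos^2\Psi\geq0.
\end{equation}
On $\T\cap V_k$ we use \eqref{eq:real} at $x=\xi$. With constants independent of $r$ and $M$,
\begin{align*}
|E_k|^2-1&=-(1-u^2-u'^2)+2\varepsilon u'v-2Mn^{-2}uv+(\varepsilon^2+M^2n^{-4})v^2\\
&\leq-cX^2+\frac{CX^2}{n\omega}+\frac{C\omega X}n-\frac{cM\omega^2}{n^2}+\frac{CMX}{n^2}+\frac{C\omega^2}{n^2}+\frac{CM^2}{n^4}.
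\end{align*}
Since $1/(n\omega)\leq2r$ for large $n$, the second term is at most $cX^2/3$ if $r$ is small. The third is at most $cX^2/3+C'\omega^2/n^2$, and the fifth is at most $cX^2/3+C'M^2/n^4$. We choose $M$ with $cM\geq C+C'$ and get $|E_k|^2\leq1+O(n^{-4})$. By \eqref{eq:P},
\[
\kappa\|wT_n^w\|_\T\leq\|wP\|_\T\leq1+O(n^{-3}).
\]

\smallskip\noindent\textbf{The lower bound.}
Now take $M=0$. By \eqref{eq:phase} and \eqref{eq:P}, patching $\Psi$ and the functions $l_k\pi+\vartheta(\xi)$ with the partition of unity gives a continuous real function $\tilde\Psi$ with
\[
\Im(wPe^{i\beta})=\sin\tilde\Psi+O(n^{-3}).
\]
Over a period, $\tilde\Psi$ increases by the same amount as $\Phi$, namely by $L\pi$ with $L=n+1+\deg B$. So there are $L+1$ points, the first and last $2\pi$ apart, at which $\Im(wPe^{i\beta})$ has alternating signs and modulus at least $1-Cn^{-3}$.

Suppose that $\kappa\|wT_n^w\|_\T<1-Cn^{-3}$ and put $p=P-\kappa T_n^w$, so that $\deg p<n$. Then $\Im(pe^{i\beta})$ has $L$ zeros in a period without vanishing identically. But these zeros are the solutions on $\T$ of $Bp=z^{n-1}\bar p$, which is equivalent to a polynomial equation of degree at most $L-2$. This is a contradiction.

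We have shown that $\log\|wT_n^w\|_\T=\sum\alpha_k+O(n^{-3})$. Expanding $\alpha_k$ and using $\sum\gamma_k|B'(\zeta_k)|=\Lambda(\eta)=\Lambda(\eta^{(n)})+O(1/n)$, we obtain \eqref{eq:asymptotics}.

\smallskip\noindent\textbf{The maximising pair.}
Let $T=T_n^w$ and $b_n=\bar\tau_nq_n/q_n^\ast$. Lemma \ref{lem:quadrature} with $A=q_nT$ gives $\Theta_n=zb_nT/T^\ast$ and a probability measure $\nu_n=\sum\lambda_j\delta_{z_j}$, carried by extremal points of $T$.

The function $fT^\ast$ is analytic in $\D$, equals $1$ at $0$, and has supremum tending to $1$. Hence it tends to $1$ in $L^2(\T)$. On $\T$,
\[
T/T^\ast=z^n\cdot(f/\bar f)\cdot\overline{fT^\ast}/(fT^\ast),
\]
so $T/T^\ast\to0$ weakly, and therefore $\Theta_n\to0$ in $\D$. By \eqref{eq:cauchy} with $g=1$, the measures $\nu_n$ converge weak-star to $d\theta/2\pi$.

Let $P$ be the polynomial of the upper bound and put $Y=P/(\kappa T)$. At the nodes $|Y|=|wP|(1+O(n^{-3}))\leq1+O(n^{-3})$, and $\int Y\,d\nu_n=1$ by \eqref{eq:quadrature}. Consequently
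\[
\int|Y-1|^2d\nu_n=O(n^{-3}),\qquad\int\bigl|1-|wP|^2\bigr|\,d\nu_n=O(n^{-3}).
\]
With \eqref{eq:P} and \eqref{eq:gap}, the second estimate gives $\int_{V_\ast}h\cos^2\Psi\,d\nu_n=O(1/n)$. At the nodes in $V_\ast$ we have $zb_nT/T^\ast=-1$ and $zBP/P^\ast=e^{2i\Psi}+O(n^{-2})$. So $|B-b_n|\leq C(|\cos\Psi|+|Y-1|+n^{-2})$ there, and
\begin{equation}\label{eq:close}
\int_{V_\ast}h\,|B-b_n|^2d\nu_n\to0.
\end{equation}

Every subsequence has a further subsequence along which the matrices $G$ converge and $B$ converges to some $B_\infty$, locally uniformly on $\overline\D$ minus a finite subset of $\T$. The limit of $h$ has a double pole at $\zeta_1$, and thus only finitely many zeros. Neither $B$ nor $h$ depends on $r$, and $r$ can be arbitrarily small. Hence \eqref{eq:close} and the convergence of $\nu_n$ imply $\int|B_\infty-b_n|\,d\nu_n\to0$. Now \eqref{eq:cauchy} with $g=b_n$ gives
\[
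\lim b_n(z)=\frac1{2\pi}\int_0^{2\pi}\frac{B_\infty(e^{i\theta})}{1-e^{-i\theta}z}\,d\theta=B_\infty(z),\qquad z\in\D.
\]
Thus $b_n-B\to0$ in $\D$. Finally, $B-B_{\eta^{(n)}}\to0$ near $\zeta_1$ by Lemma \ref{lem:pick}. By Vitali's theorem both limits hold locally uniformly in $\D$.
\end{proof}

\section{The sharp lower bound for several prescribed zeros}\label{sec:tv}

The proof of Theorem \ref{thm:tv} rests on a pointwise estimate. For a single zero this estimate is classical.

\begin{lemma}\label{lem:product}
Let $F$ be entire of exponential type at most $1$, with $|F|\leq1$ on $\R$. If $F$ vanishes at $x_1,\dots,x_J\in(-\pi/2,\pi/2)$, counting multiplicity, then
\[
|F(0)|\leq\prod_{j=1}^J|\sin x_j|.
\]
\end{lemma}

\begin{proof}
After multiplying by a unimodular constant and taking the real part on $\R$, we may assume that $F$ is real. The case $J=1$ follows from the Bernstein--Szeg\H o inequality $F'^2+F^2\leq1$, see \cite[Chapter 11]{boas}. For $J\geq2$ it suffices to show that $|F(0)|\leq(2/\pi)^J\prod|x_j|$.

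If $J\geq3$, the remainder formula for Hermite interpolation and Bernstein's inequality $|F^{(J)}|\leq1$ give $|F(0)|\leq\prod|x_j|/J!$. This is enough, since $J!\geq(\pi/2)^J$.

If $J=2$, translate so that the zeros are $\pm l$ with $0\leq l<\pi/2$, and put $G=F/(x^2-l^2)$. We need $|G(x)|\leq4/\pi^2$ for $|x|<\pi/2$. The function $xG(x)$ is square integrable on $\R$, so it equals its cardinal series
\[
xG(x)=\sum_{j\neq0}(-1)^jj\pi G(j\pi)\frac{\sin x}{x-j\pi}.
\]
Pairing $j$ with $-j$ and using $\sin x/x\leq1-x^2/\pi^2$, we find
\[
|G(x)|\leq\frac{\sin x}x\sum_{j\geq1}\frac{2}{\pi^2(j^2-\frac14)\bigl(1-\frac{x^2}{j^2\pi^2}\bigr)}\leq\frac2{\pi^2}\sum_{j\geq1}\frac1{j^2-\frac14}=\frac4{\pi^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
Let $P$ be monic of degree $n$ with at least $k$ zeros on $\T$, and put $F(x)=e^{-ix}P(e^{2ix/n})/\|P\|_\T$. On $\R$, the function $|F|$ has period $\pi n$ and at least $k$ zeros $x_j$ per period. Lemma \ref{lem:product}, applied to translates of $F$, gives
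\[
\log|F(x)|\leq\sum_{|x-x_j|<\pi/2}\log|\sin(x-x_j)|.
\]
We average over a period. By Jensen's formula the mean of $\log|P|$ is non-negative, so
\[
-\log\|P\|_\T\leq\frac k{\pi n}\int_{-\pi/2}^{\pi/2}\log|\sin x|\,dx=-\frac kn\log2.
\]

It remains to show that $\limsup\mu_{n,k}\leq2^\alpha$. For $\alpha=1$ take $z^n-1$. Otherwise, let $I$ be a closed arc of length $2\pi\alpha'$ with $\alpha<\alpha'<1$, and let $\epsilon>0$. Fix a trigonometric polynomial $\psi$ with $0<\psi<1$ and
\[
\int_I\log\psi\,d\theta+\int_{I^c}\log(1-\psi)\,d\theta>-2\pi\epsilon.
\]
Put $m=n-\deg\psi$ and $y_j=2\pi j/m$ for $0\leq j<m$. The Fej\'er kernels $K_j(\theta)=\sin^2(m\theta/2)/(m^2\sin^2((\theta-y_j)/2))$ have sum $1$. Hence
\[
H=\psi\sin^2(m\theta/2)+(1-\psi)H_0,\qquad H_0=\sum_{y_j\notin I}K_j,
\]
is a trigonometric polynomial of degree $n$ with $0\leq H\leq1$. It vanishes at every $y_j\in I$, and for large $n$ there are at least $k$ such points.

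On $I^c$ we have $H_0\to1$ pointwise. Also $H_0\geq4/\pi^2$ at distance more than $\pi/m$ from $I$, and $H_0\geq m^{-2}\sin^2(m\theta/2)$ everywhere. So $\int_{I^c}\log H_0\,d\theta\to0$. Keeping only the first term of $H$ on $I$ and only the second on $I^c$, we get
\[
\liminf_{n\to\infty}\frac1{2\pi}\int_0^{2\pi}\log H\,d\theta\geq-\epsilon-2\alpha'\log2.
\]
By the Fej\'er--Riesz theorem, $H=c|P|^2$ with $P$ monic of degree $n$ and all zeros in $\overline\D$. Then $\log c$ is the mean of $\log H$, and $\mu_{n,k}^2\leq\|P\|_\T^2\leq1/c$. Letting $\epsilon\to0$ and $\alpha'\to\alpha$ proves the limit. The statement about the constant follows since $2^x\geq1+x\log2$ and $(2^\alpha-1)/\alpha\to\log2$ as $\alpha\to0$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The proofs show why the weight $|z-1|^s$ is special. Its Chebyshev polynomial has only $n+1$ extremal points, which leaves no room for $q$, and symmetry then places a zero of $S$ at the zero of the weight. With several zeros, the Blaschke product $\bar\tau q/q^\ast$ has to correct the phases at all of them at once. Theorem \ref{thm:asymptotics} says that, asymptotically, it does so with the least weighted sum of angular derivatives.

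Two questions remain open. We have no closed formula for $\gamma(s)$ for general $s$. Also, the error in \eqref{eq:asymptotics} is not uniform when the $\zeta_k$ approach each other. An analysis of zeros at mutual distances of order $1/n$ would be needed to find the limit of $n\log\mu_{n,k}$ for fixed $k\geq2$. Theorems \ref{thm:asymptotics} and \ref{thm:tv} place its limit points between $k\log2$ and $k\pi^2/8$.

\end{document}
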